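\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\G}{\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\qed}{\hfill\hbox{\rule{3pt}{6pt}} \medskip}
\newcommand{\proof}{{\sc Proof. }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}

\title{ON THE RING STRUCTURE OF DISTANCE-BALANCED GRAPHS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected graph is {\it distance-balanced} if, for each edge, as many vertices are strictly closer to one end as to the other. Miklavi\v{c} and \v{S}parl showed that a bipartite distance-balanced graph with a $2$-cut at distance three is a ring of complete bipartite graphs. We prove that the ring shape is forced in much greater generality, with no assumption on symmetry, degrees or bipartiteness. Suppose that a distance-balanced graph of order $n$ has a single ball of radius $r$ with at most $wr$ vertices, where $r$ is at least $K=w^{O(\log w)}$ and at most the eccentricity of the centre. Then the graph has a balanced vertex cut of size $O(w)$ and an isometric cycle which passes within distance $K\sqrt{n}$ of every vertex. In particular, the circle is the only scaling limit of distance-balanced graphs of diameter at least $n\exp(-\kappa\sqrt{\log n})$, for an absolute constant $\kappa>0$.

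Results of this kind were known under transitivity assumptions. We show that, unlike for vertex-transitive graphs, an error of order $n^{1/3}$ cannot be avoided, even when the diameter is linear in $n$. For strongly distance-balanced graphs and for distance-balanced partial cubes we reduce the error to $K$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Graphs in this paper are finite, simple and connected. For a graph $\G$ with vertex set $V=V(\G)$ and distance function $d$ we write
$$
 N_i(u)=\{y\in V \mid d(u,y)=i\},\qquad B_i(u)=\{y\in V\mid d(u,y)\le i\}.
$$
The {\em eccentricity} of $u$ is the largest $i$ with $N_i(u)\ne\emptyset$. By $\la U\ra$ we mean the subgraph induced on $U\subseteq V$. A {\em geodesic} is a shortest path, and a cycle of $\G$ is {\em isometric} if it contains a geodesic between any two of its vertices. A vertex cut $X$ is {\em balanced} if no component of $\G-X$ has more than $|V|/2$ vertices.

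For an edge $uv$ put
$$
 W_{uv}=\{y\in V\mid d(u,y)<d(v,y)\}.
$$
The graph $\G$ is {\em distance-balanced} if $|W_{uv}|=|W_{vu}|$ holds for all edges $uv$. These graphs were first considered by Handa \cite{Ha} and received their name in \cite{JKR}; see \cite{BCPSSS, FH, KMMM} for further work. They include all vertex-transitive graphs, but in general they need not be regular, and their balls of a given radius may have very different sizes.

Handa proved that distance-balanced graphs are $2$-connected and asked whether the bipartite ones, cycles aside, are $3$-connected. Miklavi\v{c} and \v{S}parl \cite{MS} found counterexamples and determined all bipartite distance-balanced graphs with a $2$-cut $\{a,b\}$ such that $d(a,b)=3$. Each of these graphs is a ring, in which complete bipartite graphs are strung along a cycle. They then asked what happens for other $2$-cuts and for non-bipartite graphs. The notable feature of their theorem is that a constriction in one place dictates the shape of the whole graph. This suggests the following general question.

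\begin{question}
\label{que}
If a distance-balanced graph is long and thin in one place, must the whole graph be shaped like a ring?
\end{question}

For vertex-transitive graphs the answer is well understood. DeVos and Mohar \cite{DM} showed that such a graph is ring-like if it has large diameter and a small cut with two large sides. Benjamini, Finucane and Tessera \cite{BFT} proved that vertex-transitive, and even roughly transitive, graphs whose order is at most a small power $D^{1+\varepsilon}$ of their diameter $D$ converge to a circle after rescaling. Tessera and Tointon \cite{TT} described vertex-transitive graphs having one ball of polynomial size. In all these results self-maps of the graph carry the information from one place to every other. For arbitrary graphs of bounded degree and linear diameter, Benjamini and Hutchcroft \cite{BH} showed that a positive proportion of the vertices see a line at some scale, but the global shape is then unrestricted. We know of no earlier result in this direction for general distance-balanced graphs.

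In this paper we answer Question~\ref{que} affirmatively, up to an additive error of order $\sqrt n$. Let $\G$ be distance-balanced of order $n$, and suppose that $|B_r(v)|\le wr$ for just one vertex $v$ and one radius $r$ between $K=w^{O(\log w)}$ and the eccentricity of $v$. We show that $\G$ has a balanced vertex cut of size at most $410w$, and that all of $\G$ lies within distance $K\sqrt n$ of an isometric cycle (see Theorem~\ref{thm:main}). The second conclusion is informative when the diameter is much larger than $K\sqrt n$, while the first needs no such proviso. It follows that the circle is the only scaling limit of distance-balanced graphs of nearly linear diameter (Corollary~\ref{cor:limit}). We do not know whether $\sqrt n$ is the right error term, but it cannot be replaced by $o(n^{1/3})$ (Theorem~\ref{thm:example}). For the two subfamilies singled out in \cite{MS}, strongly distance-balanced graphs and partial cubes, the error is at most $K$ (Theorems~\ref{thm:sdb} and~\ref{thm:pc}).

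The proof has three steps. We first locate a piece of $\G$ which is almost as thin as possible. Comparing the balance conditions of two edges in it, we then find an equally thin piece on the opposite side of $\G$. Finally, we show that two opposite necks leave no room for a vertex far from the cycle through them. The comparison of two edges is modelled on \cite{MS}, where a $2$-cut determines how geodesics enter the thin piece. Here they may enter in many ways, and the number of vertices outside the piece is not bounded in terms of $r$. An error of one unit per vertex would therefore ruin the count, and the two edges have to be chosen so that no such error occurs.

We use the following known facts. Strongly distance-balanced graphs are defined in Section~\ref{sec:appl}.

\begin{proposition}
\label{known}
Let $\G$ be a graph.
\begin{itemize}
\item[(i)] {\rm \cite{BCPSSS}} $\G$ is distance-balanced if and only if $\sum_{y\in V}d(x,y)$ is the same for all $x\in V$.
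\item[(ii)] {\rm \cite{Ha}} If $\G$ is distance-balanced and has at least three vertices, then it is $2$-connected.
\item[(iii)] {\rm \cite{KMMM}} $\G$ is strongly distance-balanced if and only if, for each $i$, the number $|N_i(x)|$ is the same for all $x\in V$.
\end{itemize}
\end{proposition}

Our standing hypotheses are collected below. We have not tried to optimize the constants.

\begin{convention}
\label{conv1}
{\em For an integer $w\ge2$ put
$$
 g=2000w,\quad \lambda=200g+1,\quad M=\lceil 202\ln(2w)\rceil,\quad K=K(w)=250w\lambda^M.
$$
Note that $\ln K=O(\ln^2 w)$. Let $\G$ be a distance-balanced graph of order $n$. Assume that for some integer $r\ge K$ there is a vertex $v$ of eccentricity at least $r$ such that $|B_r(v)|\le wr$.}
\end{convention}

\section{Cells and narrow levels}
\label{sec:cells}

In this section we select the thin piece of $\G$ and the two edges in it. The balance condition is not needed yet.

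A ball $B_\sigma(x)$ is called a {\em $\sigma$-cell} if its centre $x$ is the midpoint of a geodesic of length $2\sigma$. For $0\le i\le M$ let $\sigma_i=(\lambda^i-1)/2$ and let $b_i$ be the least size of a $\sigma_i$-cell of $\G$. We begin with a pigeonhole argument over scales, of a kind familiar from the study of growth (see \cite{Gr}).

\begin{lemma}
\label{lem:scale}
Let $\G$ be as in Convention~\ref{conv1}. Then there is an $i<M$ such that $b_i\le 2w\lambda^i$ and $b_{i+1}\le(\lambda+g)b_i$.
\end{lemma}
\proof
Let $i\le M$. A geodesic of length $r$ starting at $v$ contains $\lfloor r/\lambda^i\rfloor\ge r/(2\lambda^i)$ disjoint subpaths with $\lambda^i$ vertices each. The $\sigma_i$-cells around their midpoints are disjoint and lie in $B_r(v)$. Hence $b_i\le2w\lambda^i$. Now $b_0=1$ and $g/\lambda\ge1/201$. If the second inequality failed for all $i<M$, we would get $b_M>\lambda^M(1+1/201)^M>2w\lambda^M$, a contradiction. \qed

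\begin{convention}
\label{conv2}
{\em Let $\G$ be as in Convention~\ref{conv1} and fix $i$ as in Lemma~\ref{lem:scale}. Put
$$
 \sigma=\sigma_i,\qquad L=2\sigma+1,\qquad b=b_i,\qquad s=\sigma_{i+1}=100gL+\sigma.
$$
From now on a {\em cell} is a $\sigma$-cell, so every cell has at least $b$ vertices, and $b\le 2wL$. Fix a geodesic $\gamma_{-s},\ldots,\gamma_s$ whose midpoint $c=\gamma_0$ satisfies
$$
 |B_s(c)|\le(\lambda+g)b\le202gb.
$$
The $\lambda$ cells with centres $\gamma_{jL}$, $|j|\le100g$, are disjoint and lie in $B_s(c)$. Every vertex $z$ has eccentricity at least $s\ge2\sigma$, and therefore $B_{2\sigma}(z)$ contains a cell.}
\end{convention}

The next lemma says that a set which is almost filled by cells has a narrow cross-section. We call a function on $V$ {\em Lipschitz} if its values at adjacent vertices differ by at most $1$.

\begin{lemma}
\label{lem:level}
Let $\G$ be as in Convention~\ref{conv2} and let $a$ be a positive integer. Suppose that $U\subseteq V$ has at most $(\lambda+g)b$ vertices and contains $\lambda+g-a$ disjoint cells, with set of centres $Y$. Let $f\colon V\to\ZZ$ be Lipschitz, and let $I$ be a set of $4aL$ consecutive integers such that $B_{2\sigma}(z)\subseteq U$ whenever $z\in U$ and $f(z)\in I$. Then for some $\ell\in I$ the set $U_\ell=\{z\in U\mid f(z)=\ell\}$ has at most $202gw/a$ vertices, all of them within distance $3\sigma$ of $Y$.
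\end{lemma}
\proof
Call $\ell\in I$ {\em wide} if $U_\ell$ contains a vertex $z_\ell$ at distance more than $3\sigma$ from $Y$. Suppose that there are more than $2aL$ wide values. Then $a+1$ of them are congruent modulo $2L$. Since $2L>4\sigma$, the corresponding balls $B_{2\sigma}(z_\ell)$ are disjoint. They lie in $U$ and avoid the given cells, and each of them contains a cell. This gives $|U|\ge(\lambda+g+1)b$, which is false.

So at least $2aL$ values are not wide, and for one of these
$$
 |U_\ell|\le \frac{|U|}{2aL}\le\frac{202g\cdot2wL}{2aL}=\frac{202gw}{a}.
$$
\qed

For $y\in V$ and $-s\le i<s$ define the {\em slope}
$$
 \partial_i(y)=d(y,\gamma_{i+1})-d(y,\gamma_i)\in\{-1,0,1\}.
$$

\begin{lemma}
\label{lem:edges}
Let $\G$ be as in Convention~\ref{conv2}. There are integers $t_0,t,j^-,j^+$ with
$$
 84gL+\sigma<t_0,\quad 92gL<t\le s,\quad t-t_0>4gL,\quad -t\le j^-<-t_0,\quad t_0\le j^+<t,
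$$
for which the following hold.
\begin{itemize}
\item[(i)] Each of $N_{t_0}(c)$ and $N_t(c)$ has at most $202w$ vertices.
\item[(ii)] $N_t(c)$ is the disjoint union of $P^-=N_t(c)\cap B_{3L}(\gamma_{-t})$ and $P^+=N_t(c)\cap B_{3L}(\gamma_t)$.
\item[(iii)] The pair $(\partial_{j^-}(p),\partial_{j^+}(p))$ equals $(1,1)$ for $p\in P^-$, equals $(-1,-1)$ for $p\in P^+$, and equals $(-1,1)$ for $p\in N_{t_0}(c)$.
\end{itemize}
\end{lemma}
\proof
Apply Lemma~\ref{lem:level} twice, with $U=B_s(c)$, $f=d(c,\cdot)$, $a=g$ and the cells from Convention~\ref{conv2}. We obtain $t_0\in(s-16gL,\,s-12gL]$ and $t\in(s-8gL,\,s-4gL]$ satisfying (i). Each $p\in N_t(c)$ is within distance $3\sigma$ of some $\gamma_i$. Then $|i|$ differs from $t$ by at most $3\sigma$, so $p$ is within distance $6\sigma<3L$ of $\gamma_{-t}$ or $\gamma_t$. Since $2t>6L$, this proves (ii). In the same way each $p\in N_{t_0}(c)$ is within distance $3L$ of $\gamma_{-t_0}$ or $\gamma_{t_0}$.

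Let $p\in N_{t_0}(c)\cup N_t(c)$, and let $i_0\in\{\pm t_0,\pm t\}$ be such that $d(p,\gamma_{i_0})\le3L$. Call an index $i$ {\em regular} for $p$ if either $i\ge i_0$ and $\partial_i(p)=1$, or $i<i_0$ and $\partial_i(p)=-1$. The integer
$$
 d(p,\gamma_i)-|i-i_0|
$$
lies between $-3L$ and $3L$ and does not increase as $i$ moves away from $i_0$ in either direction. It changes between $i$ and $i+1$ precisely when $i$ is not regular. So at most $12L$ indices are not regular for $p$.

By (i), all but at most $404w\cdot12L<4gL$ indices are regular for all such $p$ simultaneously. We can therefore choose $j^-$ and $j^+$ among these indices in the stated ranges, and (iii) follows. \qed

\section{The opposite neck}
\label{sec:neck}

We now use the balance condition to find a second narrow place in $\G$. In terms of slopes, the condition reads
\begin{equation}
\label{eq:balance}
 \sum_{y\in V}\partial_i(y)=0\qquad(-s\le i<s).
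\end{equation}
In particular, $\partial_i$ takes each of the values $1$ and $-1$ at most $n/2$ times.

\begin{convention}
\label{conv3}
{\em Let $\G$ be as in Convention~\ref{conv2} and fix $t_0,t,j^\pm,P^\pm$ as in Lemma~\ref{lem:edges}. Let $O=\{y\in V\mid d(c,y)\ge t\}$, and put
$$
 h(y)=\Big\lfloor\frac{d(y,\gamma_t)-d(y,\gamma_{-t})}{2}\Big\rfloor,\qquad Z=\{y\in O\mid |h(y)|\le83gL\}.
$$
The function $h$ is Lipschitz, so $h>83gL$ on $P^-$ and $h<-83gL$ on $P^+$. A path can leave $O$ only from a vertex of $P^-\cup P^+$. Consequently,
\begin{equation}
\label{eq:inZ}
 B_{2\sigma}(z)\subseteq Z\quad\hbox{whenever } z\in O\hbox{ and }|h(z)|\le83gL-L.
\end{equation}
Finally, $B_{t_0}(c)$ contains the cells around $\gamma_{jL}$ for $|j|\le84g$, whence
\begin{equation}
\label{eq:half}
 |B_{t_0}(c)|>168gb>\tfrac12|B_s(c)|\ge\tfrac12|V\setminus O|.
\end{equation}}
\end{convention}

\begin{lemma}
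\label{lem:slopes}
Let $\G$ be as in Convention~\ref{conv3}.
\begin{itemize}
\item[(i)] If $y\in B_{t_0}(c)$, then $\partial_{j^-}(y)=-1$ and $\partial_{j^+}(y)=1$.
\item[(ii)] If $y\in O$, then $\partial_{j^-}(y)\ge\partial_{j^+}(y)$. Moreover, $\partial_{j^-}(y)=1$ if $h(y)\ge-83gL$, and $\partial_{j^+}(y)=-1$ if $h(y)\le83gL$.
\end{itemize}
\end{lemma}
\proof
(i) For $|i|\ge t_0$ we have $d(y,\gamma_i)=\min\{d(y,p)+d(p,\gamma_i)\mid p\in N_{t_0}(c)\}$. Now apply Lemma~\ref{lem:edges}(iii).

\smallskip\noindent
(ii) For $|i|\le t$ put
$$
 u^\pm(i)=\min\{d(y,p)+d(p,\gamma_i)\mid p\in P^\pm\},\qquad \delta(i)=u^+(i)-u^-(i).
$$
Every path from $y$ to $\gamma_i$ meets $N_t(c)$, so $d(y,\gamma_i)=\min\{u^-(i),u^+(i)\}$. Let $j\in\{j^-,j^+\}$. By Lemma~\ref{lem:edges}(iii) we have $u^-(j+1)=u^-(j)+1$ and $u^+(j+1)=u^+(j)-1$. Hence $\partial_j(y)$ equals $1$, $0$ or $-1$ according as $\delta(j)\ge2$, $\delta(j)=1$ or $\delta(j)\le0$.

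Since $\gamma_{\pm t}\in P^\pm\subseteq B_{3L}(\gamma_{\pm t})$, the triangle inequality gives
$$
 0\le d(y,\gamma_{\pm t})+(t\mp i)-u^\pm(i)\le6L.
$$
Thus $|\delta(i)-2h(y)+2i|\le6L+1$. As $j^-<-84gL$ and $j^+>84gL$, we obtain
$$
 \delta(j^-)>2h(y)+167gL,\qquad \delta(j^+)<2h(y)-167gL.
$$
All three assertions follow. \qed

\begin{corollary}
\label{cor:Z}
Let $\G$ be as in Convention~\ref{conv3}. Then $|Z|\le(\lambda+g)b$, and $\la O\ra$ contains a path from $P^-$ to $P^+$.
\end{corollary}
\proof
By \eqref{eq:balance}, the function $\partial_{j^+}-\partial_{j^-}$ has sum zero over $V$. By Lemma~\ref{lem:slopes} it equals $-2$ on $Z$ and is at most $0$ on the rest of $O$. It is at most $2$ everywhere. Therefore $|Z|\le|V\setminus O|\le(\lambda+g)b$.

The same function equals $2$ on $B_{t_0}(c)$, so by \eqref{eq:half} its sum over $V\setminus O$ is positive. Hence there is a $y\in O$ with $\partial_{j^-}(y)>\partial_{j^+}(y)$. Follow a geodesic from $y$ to $\gamma_{j^-}$ up to its first vertex $p$ in $N_t(c)$. This part of the geodesic lies in $O$. If $p\in P^+$, then $\partial_{j^-}(p)=-1$ implies $\partial_{j^-}(y)=-1$, which is impossible. So $p\in P^-$. Likewise, a geodesic from $y$ to $\gamma_{j^++1}$ first meets $N_t(c)$ in $P^+$, as otherwise $\partial_{j^+}(y)=1$. Thus $y$ is joined in $\la O\ra$ to both $P^-$ and $P^+$. \qed

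The cycle in the next proposition is obtained, as in \cite{BFT}, by taking a shortest closed walk that goes around the ring.

\begin{proposition}
\label{prop:neck}
Let $\G$ be as in Convention~\ref{conv3}. Then $\G$ has an isometric cycle $C$ of length greater than $360gL$ with the following properties.
\begin{itemize}
\item[(i)] $C$ contains a path $S$ of $\la O\ra$ from some $p^-\in P^-$ to some $p^+\in P^+$, and $S$ has a vertex $q$ which divides it into two geodesics.
\item[(ii)] For some integer $\ell$ with $|\ell|\le74gL$, the set $Q=\{y\in O\mid h(y)=\ell\}$ satisfies $|Q|\le6w$ and $Q\subseteq B_s(q)$.
\end{itemize}
\end{proposition}
\proof
(i) Let $E^-$ be the set of edges between $P^-$ and $V\setminus O$. Call a closed walk {\em essential} if it traverses edges of $E^-$ an odd number of times. Joining both ends of the path from Corollary~\ref{cor:Z} to $c$ by geodesics gives an essential walk. Let $C$ be a shortest one. Suppose that the vertices at two positions of $C$ are joined by a walk (possibly of length $0$) shorter than both arcs of $C$ between them. This walk splits $C$ into two shorter closed walks, one of which is essential, a contradiction. Hence $C$ is an isometric cycle.

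Deleting from $C$ its vertices outside $O$ leaves paths with both ends in $N_t(c)$. The edges of $C$ in $E^-$ correspond to the ends lying in $P^-$, where a one-vertex path is counted as having two ends. Their number is odd. So one of the paths, say $S=(z_0,\ldots,z_\nu)$, has $z_0=p^-\in P^-$ and $z_\nu=p^+\in P^+$.

Both arcs of $C$ between $p^-$ and $p^+$ have length at least $d(p^-,p^+)\ge2t-6L>180gL$. This gives the bound on the length $|C|$. It also shows that if $|i-\nu/2|\le90gL$, then $i$ and $\nu-i$ both lie between $0$ and $|C|/2$, and so
\begin{equation}
\label{eq:S}
 d(z_i,p^-)=i,\qquad d(z_i,p^+)=\nu-i.
\end{equation}
In particular, $q=z_{\lfloor\nu/2\rfloor}$ is as required.

\smallskip\noindent
(ii) Let $Y$ be the set of vertices $z_{\lfloor\nu/2\rfloor+jL}$ with $|j|\le82g$. Since $C$ is isometric, they are centres of cells. By \eqref{eq:S} these cells are disjoint, and $|h|\le82gL+4L$ on $Y$. So by \eqref{eq:inZ} the cells lie in $Z$. Their number is $164g+1=\lambda+g-37g$.

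By Corollary~\ref{cor:Z} and \eqref{eq:inZ}, Lemma~\ref{lem:level} applies with $U=Z$, $f=h$, $a=37g$ and $I=[-74gL,74gL)\cap\ZZ$. It yields a level $Q$ with at most $202w/37<6w$ vertices, all within distance $82gL+3\sigma\le s$ of $q$. \qed

\section{The main results}
\label{sec:main}

Let $\G$ be as in Convention~\ref{conv3} and keep the notation of Proposition~\ref{prop:neck}. The necks $P^-$ and $Q$ divide $\G$ into the two {\em sides}
$$
 V_1=\{y\in O\mid h(y)>\ell\},\qquad V_2=V\setminus V_1.
$$
Put $R=d(c,q)$ and $k=9ws$, and give each vertex $y$ the coordinates
$$
 \theta(y)=\frac{d(c,y)-d(q,y)+R}{2}\in[0,R],\qquad \eta(y)=\frac{d(c,y)+d(q,y)-R}{2}\ge0.
$$
Thus $d(c,y)=\theta(y)+\eta(y)$ and $d(q,y)=R-\theta(y)+\eta(y)$. Since $d(c,\cdot)$ and $d(q,\cdot)$ are Lipschitz, for all $x,y\in V$ we have
\begin{equation}
\label{eq:same}
 d(x,y)\ge|\theta(x)-\theta(y)|+|\eta(x)-\eta(y)|.
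\end{equation}

\begin{lemma}
\label{lem:sides}
With the above notation the following hold.
\begin{itemize}
\item[(i)] The sizes of $V_1$ and $V_2$ differ by at most $k$.
\item[(ii)] Every edge between $V_1$ and $V_2$ has an end in $B_s(c)\cup B_s(q)$.
\item[(iii)] If $x$ and $y$ lie on different sides, then
$$
 d(x,y)\ge\eta(x)+\eta(y)+R-|\theta(x)+\theta(y)-R|-2k.
$$
\item[(iv)] Each side $V_i$ contains a subpath $S_i$ of $C$ from $B_{s+1}(c)$ to $B_{s+1}(q)$ on which $\eta\le k$. For every $\tau\in[0,R]$ there is a vertex $z$ of $S_i$ with $|\theta(z)-\tau|\le k$.
\end{itemize}
\end{lemma}
\proof
(i) By Lemma~\ref{lem:slopes}(ii) we have $\partial_{j^-}=1$ on $V_1$ and $\partial_{j^+}=-1$ on $V_2\cap O$. Hence
\begin{equation}
\label{eq:sizes}
 |V_1|\le n/2,\qquad |V_2\cap O|\le n/2,
\end{equation}
and so $0\le|V_2|-|V_1|\le2|V\setminus O|\le808gwL\le k$.

\smallskip\noindent
(ii) If the end in $V_2$ belongs to $O$, then it belongs to $Q$. Otherwise it belongs to $B_s(c)$.

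\smallskip\noindent
(iii) By (ii), a geodesic from $x$ to $y$ passes within distance $s$ of $c$ or $q$. Therefore
$$
 d(x,y)+2s\ge\min\{d(c,x)+d(c,y),\ d(q,x)+d(q,y)\},
$$
and the minimum equals $\eta(x)+\eta(y)+R-|\theta(x)+\theta(y)-R|$.

\smallskip\noindent
(iv) We have $p^-\in V_1$ and $p^+\in V_2$. Let $S_1$ be the longest initial segment of $S$ in $V_1$, and $S_2$ the longest final segment of $S$ in $V_2$. Each has one end in $N_t(c)$. Since $S$ lies in $O$, the other end is in $Q$ or adjacent to $Q$. Every vertex $z$ of $S$ lies on a geodesic from some $p\in\{p^-,p^+\}$ to $q$, so
$$
 d(c,z)+d(z,q)\le t+d(p,q)\le2t+R,
$$
that is, $\eta(z)\le t\le k$. Finally, $\theta$ is Lipschitz, and it is at most $s+1$ at one end of $S_i$ and at least $R-s-1$ at the other. \qed

\begin{theorem}
\label{thm:main}
Let $w\ge2$ be an integer and let $K=K(w)=w^{O(\log w)}$ be as in Convention~\ref{conv1}. Let $\G$ be a distance-balanced graph of order $n$. Suppose that $|B_r(v)|\le wr$ for some integer $r\ge K$ and some vertex $v$ of eccentricity at least $r$. Then the following hold.
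\begin{itemize}
\item[(i)] $\G$ has a balanced vertex cut of size at most $410w$.
\item[(ii)] $\G$ has an isometric cycle $C$ such that every vertex of $\G$ is at distance at most $K\sqrt n$ from $C$.
\end{itemize}
\end{theorem}
\proof
(i) The set
\begin{equation}
\label{eq:X}
 X=N_{t_0}(c)\cup N_t(c)\cup Q
\end{equation}
has at most $410w$ vertices and separates $c$ from $\gamma_{t_0+1}$. Every component of $\G-X$ lies in one of the sets $V_1$, $V_2\cap O$, $B_{t_0}(c)$ and $V\setminus(O\cup B_{t_0}(c))$. The first two have at most $n/2$ vertices by \eqref{eq:sizes}, and so does the third by Lemma~\ref{lem:slopes}(i). By \eqref{eq:half} the fourth is smaller than the third.

\smallskip\noindent
(ii) Let $C$ be the cycle from Proposition~\ref{prop:neck}, and let $x$ be a vertex at distance $\Delta$ from $C$. As Lemma~\ref{lem:sides} is symmetric in the two sides, we may assume that $x\in V_1$. By Lemma~\ref{lem:sides}(iv) there are vertices $x_1$ of $S_1$ and $x_2$ of $S_2$ with
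\begin{equation}
\label{eq:x12}
 |\theta(x_1)-\theta(x)|\le k,\qquad|\theta(x_2)+\theta(x)-R|\le k,\qquad \eta(x_1),\eta(x_2)\le k.
\end{equation}
For $y\in V$ put
$$
 \varphi(y)=d(x,y)-|\theta(x)-\theta(y)|+\eta(x)-\eta(y).
$$
By \eqref{eq:same} the function $\varphi$ is nonnegative and changes by at most $2$ along an edge.

\medskip\noindent
{\bf Claim:} $\sum_{y\in V_1}\varphi(y)\le5kn$.

\noindent
We compare the pair $x,x_2$ with the pair $c,q$. Let $y\in V_1$. Lemma~\ref{lem:sides}(iii) and \eqref{eq:x12} give $d(x_2,y)\ge\eta(y)+R-|\theta(y)-\theta(x)|-3k$, and hence
$$
 d(x,y)+d(x_2,y)\ge R+2\eta(y)+\varphi(y)-\eta(x)-3k.
$$
Now let $y\in V_2$. In the same way $d(x,y)\ge\eta(x)+\eta(y)+R-|\theta(y)-\theta(x_2)|-3k$, while \eqref{eq:same} gives $d(x_2,y)\ge|\theta(y)-\theta(x_2)|+\eta(y)-k$. Hence
$$
 d(x,y)+d(x_2,y)\ge R+2\eta(y)+\eta(x)-4k.
$$
Recall that $R+2\eta(y)=d(c,y)+d(q,y)$. Summing over all $y$ and using Proposition~\ref{known}(i), we find that
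$$
 0\ge\sum_{y\in V_1}\varphi(y)+(|V_2|-|V_1|)\,\eta(x)-4kn.
$$
The claim follows from Lemma~\ref{lem:sides}(i) and $\eta(x)\le n$.

\medskip
There is a walk from $x$ to $x_1$ with at most $k$ vertices outside $V_1$. Indeed, walk from $x$ inside $V_1$ to a vertex with a neighbour in $V_2$. By Lemma~\ref{lem:sides}(ii) and (iv), an end of $S_1$ can then be reached in at most $2s+2\le k$ steps, and from there we follow $S_1$.

We have $\varphi(x)=0$ and $\varphi(x_1)\ge\Delta-2k$. So for each integer $i$ with $0\le i\le\lfloor\Delta/2\rfloor-k$ the walk has a vertex at which $2i\le\varphi<2i+2$. These vertices are distinct, and at most $k$ of them are outside $V_1$. If $\lfloor\Delta/2\rfloor\ge2k$, the claim therefore yields
$$
 5kn\ge\sum_{i=0}^{\lfloor\Delta/2\rfloor-2k}2i\ge(\lfloor\Delta/2\rfloor-2k)^2.
$$
In either case $\Delta\le4k+1+2\sqrt{5kn}\le10k\sqrt n$. Since $s\le\lambda^M/2$, we have $10k\le K$. \qed

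For vertex-transitive graphs the factor $\sqrt n$ in (ii) can be dropped (see \cite{DM}, or Theorem~\ref{thm:sdb} below). The following construction shows that in general some power of $n$ is needed. All graphs in it are divided into {\em layers}, and the ends of each edge lie in equal or consecutive layers.

\begin{construction}
\label{con}
{\em Let $m$ be a positive multiple of $4$. A {\em lane} is the following graph with layers $A_0,\ldots,A_{2m-1}$.
\begin{itemize}
\item For $1\le i\le2m-2$ the layer $A_i=\{i\}\times\ZZ_m$ is a clique. For $1\le i\le2m-3$ the vertex $(i,u)$ is adjacent to $(i+1,u)$ and $(i+1,u+1)$.
\item For each $2$-subset $\{u,u'\}$ of $\ZZ_m$, the layer $A_0$ has $4m+1$ vertices whose neighbours in $A_1$ are $(1,u)$ and $(1,u')$. These vertices have {\em span} $j$, where $1\le j\le m/2$ and $u'-u=\pm j$.
\item The graph $\la A_0\ra$ is obtained from a complete graph by deleting, for each $j$, the edges of a regular graph of valency $1+(j-1)(m-j-1)$ on the vertices of span $j$. Such a graph exists, because the number of these vertices is even and exceeds $2m^2$.
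\item The layer $A_{2m-1}$ is built and attached to $A_{2m-2}$ in the same way.
\end{itemize}
A lane has $n_0=(4m+3)m(m-1)$ vertices. Put
$$
 F=2n_0+(m-1)^2+2m^2(m-1).
$$
A {\em fork} is the disjoint union of two lanes, its $i$-th layer being the union of the two copies of $A_i$. A {\em ladder} is the Cartesian product of a path on $F$ vertices with $K_2$, its layers being the $F$ rungs. To obtain the graph $G(m)$, arrange four {\em pieces} in the cyclic order fork, ladder, fork, ladder, and join the last layer of each piece completely to the first layer of the next.}
\end{construction}

\begin{theorem}
\label{thm:example}
Let $m$ be a positive multiple of $4$ and let $n$ be the order of $G(m)$. Then $G(m)$ is distance-balanced and its diameter exceeds $n/6$. For every isometric cycle of $G(m)$ there is a vertex at distance more than $n^{1/3}/12$ from it.
\end{theorem}
\proof
The layers of $G(m)$ form a cycle of length $2H$, where $H=F+2m$. Let $\rho(x,y)$ be the distance in this cycle between the layers of $x$ and $y$, and let $e(x,y)=d(x,y)-\rho(x,y)\ge0$. Opposite layers have equal sizes, so $\sum_y\rho(x,y)=nH/2$ for all $x$. By Proposition~\ref{known}(i), $G(m)$ is distance-balanced once we show that
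\begin{equation}
\label{eq:excess}
 \sum_y e(x,y)=F\quad\hbox{for every vertex }x.
\end{equation}

Every vertex has neighbours in both adjacent layers, and consecutive pieces are completely joined at their ends. So $e(x,y)=0$ if $x$ and $y$ are in different pieces. In a ladder, $e(x,y)$ is $0$ if $x$ and $y$ are on the same rail and $1$ otherwise. This proves \eqref{eq:excess} for the vertices of the ladders.

Now let $x$ lie in the layer $A_i$ of a lane, and write $i^*=2m-1-i$. The two halves of a lane are treated alike, so assume that $i\le m-1$. Let $y$ lie in the layer $A_a$ of the other lane of the same fork. Every path from $x$ to $y$ leaves the fork, and so $e(x,y)=2+2\min\{i,a,a^*\}$. Since $\sum_{a=1}^{2m-2}\min\{i,a,a^*\}=ii^*$, the other lane contributes $2n_0+2m\,ii^*$ to the sum in \eqref{eq:excess}. It remains to show that the lane of $x$ contributes
\begin{equation}
\label{eq:own}
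 (m-1)^2+2m^2(m-1)-2m\,ii^*=(m-1)^2+4m\binom{m-i}{2}.
\end{equation}
Say that $x$ {\em misses} $y$ if $e(x,y)>0$. The inner layers are cliques, and no vertex of $A_0$ misses a vertex of $A_{2m-1}$. So $e(x,y)\le1$ for all $y$ in the lane of $x$, unless $x$ and $y$ are nonadjacent vertices of $A_0$, in which case $e(x,y)=2$. Below we write $z_+=\max\{z,0\}$.

Suppose first that $i\ge1$. Then $x$ misses $(m-1-|i-a|)_+$ vertices of an inner layer $A_a$. The sum of this expression over all integers $a$ is $(m-1)^2$. The terms with $a\le0$ add up to $\binom{m-i}2$, and those with $a\ge2m-1$ vanish. Further, $x$ misses $m-i$ vertices of $A_1$, and hence $(4m+1)\binom{m-i}2$ vertices of $A_0$. It misses no vertex of $A_{2m-1}$. The total is \eqref{eq:own}.

Suppose next that $i=0$ and that $x$ has span $j$. Then $x$ misses $(j-a)_++(m-j-a)_+$ vertices of an inner layer $A_a$. So the inner layers contribute
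$$
 \binom j2+\binom{m-j}2=\binom m2-j(m-j).
$$
The layer $A_0$ contributes $(4m+1)\binom m2+(j-1)(m-j-1)$. The total is $(4m+2)\binom m2-(m-1)$, which again equals \eqref{eq:own}. This proves \eqref{eq:excess}.

We have $n=4F+4n_0\le6F$, while the diameter is at least $H>F$. Also $n_0<4m^3$ and $F<10m^3$, so $m>n^{1/3}/4$. Let $o$ be a vertex in the last rung of a ladder. Let $y_1,y_2$ lie in the layers $A_{m-1}$ of the two lanes that follow, and let $y_3$ lie $m$ steps behind $o$ on its rail. The vertices $y_1,y_2,y_3$ are at distance $m$ from $o$ and at distance $2m$ from each other.

Suppose that an isometric cycle has vertices $o',y_1',y_2',y_3'$ within distance $\Delta$ of $o,y_1,y_2,y_3$, respectively. Each $d(o',y_a')$ differs from $m$ by at most $2\Delta$. Two of the $y_a'$ are reached from $o'$ by shortest arcs of the cycle running in the same direction, so their distance is at most $4\Delta$. But this distance is at least $2m-2\Delta$. Hence $\Delta\ge m/3>n^{1/3}/12$. \qed

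\section{Applications}
\label{sec:appl}

We first return to vertex cuts. Theorem~\ref{thm:main} applies whenever some cut, of any size, leaves a component which has at most $wr$ vertices and contains a vertex at distance more than $r\ge K(w)$ from the cut. For instance, let $\{a,b\}$ be a $2$-cut with $d(a,b)$ minimal in a bipartite distance-balanced graph other than a cycle. By \cite{MS}, one component consists of the inner vertices of all $a$-$b$ geodesics. If this component has $O(d(a,b))$ vertices and $d(a,b)$ is large enough, then the whole graph lies within distance $O(\sqrt n)$ of an isometric cycle.

The hypothesis of Theorem~\ref{thm:main} holds automatically if the diameter is large. This gives a counterpart, free of any symmetry assumption, to the circle theorem of \cite{BFT}.

\begin{corollary}
\label{cor:limit}
Every distance-balanced graph of order $n\ge3$ and diameter $D$ has an isometric cycle within distance $K(\lceil n/D\rceil)\sqrt n$ of all its vertices. Consequently, there is a constant $\kappa>0$ such that any sequence of distance-balanced graphs with $n\to\infty$ and
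$$
 D\ge n\exp(-\kappa\sqrt{\ln n})
$$
converges, after all distances are divided by $D$, to a circle in the Gromov--Hausdorff sense.
\end{corollary}
\proof
Put $w=\lceil n/D\rceil\ge2$. If $D\ge K(w)$, apply Theorem~\ref{thm:main} with $r=D$. Otherwise take a shortest cycle, which exists by Proposition~\ref{known}(ii) and is isometric.

If $\kappa$ is small enough, then $K(w)\le n^{1/6}$ for all large members of the sequence. Each of them then lies within distance $n^{2/3}=o(D)$ of an isometric cycle, whose length must be $(2+o(1))D$. \qed

A graph is {\em strongly distance-balanced} if $|N_i(u)\cap N_{i+1}(u')|=|N_{i+1}(u)\cap N_i(u')|$ for all edges $uu'$ and all $i\ge0$. Such graphs are distance-balanced, and by Proposition~\ref{known}(iii) they include the vertex-transitive graphs.

\begin{theorem}
\label{thm:sdb}
Let $\G$ be as in Theorem~\ref{thm:main}. If $\G$ is strongly distance-balanced, then it has an isometric cycle within distance $K$ of every vertex.
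\end{theorem}
\proof
Let $C$ be the cycle from Proposition~\ref{prop:neck}, and suppose that some vertex is at distance at least $s$ from $C$. Then there is a path $u_0,\ldots,u_s$ in which $u_i$ is at distance $i$ from $C$. Since $|C|>\lambda L$, the ball $B_s(u_0)$ contains $\lambda$ disjoint cells centred on $C$. It also contains the cells around $u_{jL}$, $1\le j\le100g$, which are disjoint from these and from each other. By Proposition~\ref{known}(iii) we get $|B_s(c)|=|B_s(u_0)|\ge(\lambda+100g)b$, contrary to Convention~\ref{conv2}. So every vertex is within distance $s\le K$ of $C$. \qed

A {\em partial cube} is an isometric subgraph of a hypercube. This is the setting in which Handa \cite{Ha} studied the balance condition.

\begin{theorem}
\label{thm:pc}
Let $\G$ be as in Theorem~\ref{thm:main}. If $\G$ is a partial cube, then it has an isometric cycle within distance $K$ of every vertex.
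\end{theorem}
\proof
We use the notation of Lemma~\ref{lem:sides} and regard the vertices as binary words. Let $J$ be the set of the $R$ coordinates in which $c$ and $q$ differ. For $y\in V$ let $J(y)$ be the set of coordinates of $J$ in which $y$ differs from $c$. Then $\eta(y)$ is the number of coordinates outside $J$ in which $y$ differs from $c$.

Fix a vertex $x$. We first bound $\eta(x)$. Let $i$ be a coordinate counted by $\eta(x)$, and let $W_i$ be the set of vertices agreeing with $x$ in this coordinate. Then $\la W_i\ra$ is connected, and $W_i=W_{uu'}$ for any edge $uu'$ leaving $W_i$. Hence $|W_i|=n/2$. Such an edge changes only the coordinate $i$, so different coordinates give different sets.

Let $X$ be the balanced cut \eqref{eq:X}. If $W_i$ avoids $X$, then it is a component of $\G-X$ with $n/2$ vertices, and there is at most one such component. Otherwise $i$ is counted by $\eta(z)$ for some $z\in X$. Since $X\subseteq B_s(c)\cup B_s(q)$, we have $\eta\le s$ on $X$. Therefore $\eta(x)\le410ws+1$.

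As before, we may assume that $x\in V_1$ and choose vertices $x_1,x_2$ of $C$ as in \eqref{eq:x12}. For all vertices $y,z$ we have
\begin{equation}
\label{eq:cube}
 d(y,z)\le|J(y)\triangle J(z)|+\eta(y)+\eta(z).
\end{equation}
Comparing this with Lemma~\ref{lem:sides}(iii) gives
$$
 |J(x)\triangle J(x_2)|\ge R-3k,\qquad|J(x_1)\triangle J(x_2)|\ge R-4k.
$$
So $J(x)$ and $J(x_1)$ differ from $J\setminus J(x_2)$ in at most $3k$ and $4k$ elements, respectively. By \eqref{eq:cube} we conclude that $d(x,x_1)\le8k+\eta(x)\le483ws\le K$. \qed

\section{Directions for future research}
\label{sec:research}

Theorem~\ref{thm:main} covers balls with up to $r\exp(\kappa'\sqrt{\ln r})$ vertices, for a constant $\kappa'>0$. It cannot be extended to balls with $5r^2$ vertices, since Cartesian products of two long cycles have no small balanced cuts. For vertex-transitive graphs a polynomial range is available \cite{BFT, DM, TT}. Our proof does not reach such a range, because each of the $O(\log w)$ changes of scale in Lemma~\ref{lem:scale} costs a factor of order $w$, which is needed to find the two edges in Lemma~\ref{lem:edges}.

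\begin{question}
Is there an $\varepsilon>0$ such that distance-balanced graphs of diameter $D\to\infty$ and order at most $D^{1+\varepsilon}$ converge to a circle after rescaling?
\end{question}

For graphs of linear diameter, Theorems~\ref{thm:main} and~\ref{thm:example} place the exponent of the error term between $1/3$ and $1/2$.

\begin{problem}
Determine the infimum of all $\alpha$ such that, for each fixed $w$, every distance-balanced graph of order $n\ge3$ and diameter at least $n/w$ lies within distance $O(n^\alpha)$ of an isometric cycle.
\end{problem}

The graphs $G(m)$ contain triangles and have unbounded degrees. It would also be of interest to know whether the error can be bounded independently of $n$ for bipartite graphs, or for graphs of bounded degree.

\end{document}
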